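\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{On the true size of the error term in the average special value of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the average of $\overline{a_m(f)}L(f\otimes\chi,1)$ over an orthonormal basis of weight $2$ cusp forms of level $N$ is $4\pi\chi(m)+O(N^{-1}(\log\log N)^{2+\eps})$. Earlier error terms were $N^{-1+\eps}$ and, in special families, $N^{-1}\log^2N$. The error is not $O(1/N)$. For real $\chi$, it exceeds $V/N$ for a proportion $\exp(-\exp(\Theta(V^2)))$ of the levels, and outside a sparse set of levels its maximal order is $N^{-1}\sqrt{\log\log N}$.
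\end{abstract}

\section*{Introduction}

Fix an integer $m\ge1$ and a primitive Dirichlet character $\chi$ of conductor $q$. Choose a Petersson-orthonormal basis $\FF$ of $S_2(\Gamma_0(N))$, write $a_n(f)$ for Fourier coefficients, and put
\[
(a_m,L_\chi)=\sum_{f\in\FF}\overline{a_m(f)}\,L(f\otimes\chi,1).
\]
For $m=1$ and $N$ prime, Duke \cite{Du} evaluated this as $4\pi+O(N^{-1/2}\log N)$. Ellenberg \cite{El}, motivated by the equation $A^4+B^2=C^p$, obtained $4\pi\chi(m)+O(N^{-1+\eps})$ for general $N$ and asked how the error really behaves. Bettin \cite{Be} later gave the uniform error $O(mq^{1/2}N^{-1+\eps})$ for $(q,N)=1$. Le Fourn \cite{LF} reached $O(N^{-1}\log^2N)$ in a closely related family of level $dp^2$. We know of no smaller published bound in the level aspect, and of no lower bound.

Here we replace these factors by a power of $\log\log N$ and show that such a power is necessary. When $m=q=1$, the error multiplied by $N$ is
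\[
-16\pi^2\sum_{n\le N^{4/5}}\ \sum_{\substack{k\le n^{2/3}\\ (Nk,n)=1}}\frac{\sin(2\pi\overline{Nk}/n)}{kn}+O(1).
\]
Expansions of this kind appear in \cite{Be} and, for higher weight, in \cite{BF}. The trivial estimate is $\log^2N$. To get near the truth one needs cancellation far below the length $\exp((\log N)^{2/3})$ at which known bounds for short Kloosterman sums stop \cite{Ka,BG}. We prove a multilinear estimate which gives cancellation unless $\overline N$ is congruent to one rational number modulo many primes, and we treat that case with Dirichlet characters.

Several ingredients are borrowed. Counting relations among reciprocals after H\"older's inequality is Karatsuba's method \cite{Ka}. Our count of collisions follows Gallagher's larger sieve \cite{Ga} and the Johnson bound of coding theory. Lemma \ref{odd} is in the spirit of Granville and Soundararajan \cite{GS}. The large values come from the construction of Hardy and Littlewood \cite{HL} for $\sum n^{-1}\sin(x/n)$.

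\section*{Theorem statements}

Write
\[
\Delta(N)=N\big((a_m,L_\chi)-4\pi\chi(m)\big).
\]
All constants may depend on $m$, $\chi$ and $\eps$. We do not assume that $N$ is prime to $mq$.

\begin{thm}\label{A}
For every $\eps>0$ and every $N\ge16$,
\[
(a_m,L_\chi)=4\pi\chi(m)+O\big(N^{-1}(\log\log N)^{2+\eps}\big).
\]
For all but $O(X^{99/100})$ levels $N\le X$, the exponent $2+\eps$ may be replaced by $1/2+\eps$.
\end{thm}

\begin{thm}\label{B}
Suppose $\chi$ is real. There are constants $c,C>0$ such that, for $C\le V\le c\sqrt{\log\log X}$,
\[
X\exp(-e^{CV^2})\le\#\{N\le X:|\Delta(N)|>V\}\le X\exp(-e^{cV^2}).
\]
The lower bound holds for each sign of $\Delta(N)$, and with $N$ prime to $q$. If $\chi$ is not real, the lower bound for $|\Delta(N)|$ still holds, and the upper bound holds with $V/\log V$ in place of $V$ on the right.
\end{thm}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
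Combine Propositions \ref{red}, \ref{all}, \ref{upper} and \ref{lower}.
\end{proof}

Taking $V$ at the top of its range gives the following.

\begin{cor}
For every $\chi$ we have $\limsup|\Delta(N)|/\sqrt{\log\log N}>0$. If $\chi$ is real, then for some $c>0$ the bound $\Delta(N)\ll\sqrt{\log\log N}$ holds for all but $O(X\exp(-(\log X)^c))$ levels $N\le X$.
\end{cor}

For real $\chi$ one would like the last bound at every level, and we do not prove this. Our multilinear estimate needs three prime factors, so terms with $kn$ a product of two primes are estimated trivially. That is the source of the exponent $2$. We also make no claim of uniformity in $m$ or $q$.

\section*{Proof of the main results}

We write $e(x)=e^{2\pi ix}$, and a bar in a fraction denotes an inverse modulo the denominator. We take $\eps\le1/200$ and $J=\lceil300/\eps\rceil$, and assume that $N$, $X$ and the size parameters below are large. An integer is \emph{$P$-smooth} if it has no prime factor above $P$. The \emph{mass} of a set of pairs $(k,d)$ is $\sum1/(kd)$. Masses are estimated by Mertens' theorem and Rankin's trick, typically in the form
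\begin{equation}\label{rankin}
\sum_{n>x,\ n\ P\text{-smooth}}\frac{\log 2n}{n}\ll x^{-1/\log P}\log^2P .
\end{equation}
The Weil bound, the large sieve, and the Brun--Titchmarsh and Siegel--Walfisz theorems are used in their standard forms \cite{IK}.

\step{Reduction to a finite sum.}
For integers $c$ and $n\ne0$ put
\[
K(c,n)=\sum_{s\bmod q}\chi(s)\,e(m\bar w/n),\qquad w=(ns-c)/q,
\]
keeping only those $s$ for which $w$ is an integer prime to $n$. Then $K(-c,-n)=K(c,n)$, and $K(c,n)=0$ unless $(c,n)\mid q$. For a set $\NN$ of positive integers define
\[
F(N;\NN)=\sum_{n\in\NN}\sum_{k\le n^{2/3}}\frac{K(Nk,n)-K(Nk,-n)}{kn}.
\]

\begin{prop}\label{red}
If $N>q$ and $D\ge N^{4/5}$, then $\Delta(N)=-8\pi^2imq\,\tau(\bar\chi)^{-1}F(N;[1,D])+O(1)$.
\end{prop}

\begin{proof}
The Petersson formula \cite[Prop.~14.5]{IK} reads
\[
\frac1{4\pi\sqrt{mn}}\sum_{f\in\FF}\overline{a_m(f)}a_n(f)=\delta_{mn}-2\pi\sum_{N\mid c}\frac{S(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big).
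\]
Since $f\otimes\chi$ is cuspidal, $L(f\otimes\chi,1)=\lim_{\theta\downarrow0}\sum_n\chi(n)a_n(f)n^{-1}e^{-2\pi n\theta}$. The power series of $J_1$ and the Lipschitz formula for $\sum_\nu(z+\nu)^{-j}$ give, for $z$ in the upper half plane,
\[
\sum_{n\ge1}\frac{2\pi\sqrt m}{c\sqrt n}J_1\Big(\frac{4\pi\sqrt{mn}}c\Big)e(nz)=-\sum_{\nu\in\mathbb Z}\Big(e\Big(\frac{-m}{c^2(z+\nu)}\Big)-1\Big)-\frac{2\pi^2m}{c^2},
\]
with $\nu$ summed symmetrically. Expand $\chi$ in additive characters, open the Kloosterman sum, and take $z=r/q+x/c+i\theta$. As $S(m,0;c)\ll1$, we get
\[
\frac{(a_m,L_\chi)}{4\pi}-\chi(m)=\lim_{\theta\downarrow0}\frac1{\tau(\bar\chi)}\sum_{N\mid c}\sum_{n\in\mathbb Z}C(c,n)\Big(e\Big(\frac{-mq}{c(n+icq\theta)}\Big)-1\Big)+O(N^{-2}).
\]
Here $C(c,n)=\sum_{r\bmod q}\bar\chi(r)e(m\bar x/c)$, over those $r$ with $n=cr+qx$ and $(x,c)=1$. Since $c>q$, we have $C(c,0)=0$.

Let $\gamma,\sigma\in SL_2(\mathbb Z)$ have bottom row $(c,x)$ and first column $(r,q)$ respectively, and let $s$ be the lower right entry of $\sigma$. Then $\gamma\sigma$ has bottom row $(n,w)$ with $qw=ns-c$, and $\gamma\infty-\gamma\sigma\infty=q/(cn)$. Hence $C(c,n)=K(c,n)e(mq/cn)$.

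Linearize the exponential, put $c=Nk$ and $\lambda=Nq\theta$, and set $\phi(k,n)=1/(k(n+i\lambda k))$. It remains to show that $\sum_{k\ge1}\sum_{n\ne0}C(Nk,n)\phi(k,n)=F(N;[1,D])+O(1)$ for small $\lambda$. We may interchange $C$ and $K$ in any range at a cost of $O(1)$. The terms with $k\le|n|^{2/3}$ and $|n|\le D$ then tend to $F$.

For the other terms we use completion and the Weil bound. If a progression has common difference $b$ with $(b,c)\ll1$, then $e(m\bar w/c)$ summed over $j$ consecutive terms $w$ is $\mu j+O(c^{1/2+\eps})$, where $\mu\ll c^{-1/2+\eps}$ depends only on the progression. Terms not prime to $c$ are omitted. We also have
\[
\phi(-k,-n)=\phi(k,n),\qquad \phi(k,n)+\phi(k,-n)=\frac{-2i\lambda}{n^2+\lambda^2k^2}.
\]

In the range $k>|n|^{2/3}$, truncate at any $k\le k_0$, replace $(k,-n)$ by $(-k,n)$, and sum over $k$ first. For each $n>0$, the mean value contributes $O(n^{-3/2+\eps})$, and by partial summation the remainder contributes $O(n^{1/2+\eps-5/3})$.

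In the range $|n|\ge k^{3/2}$, $|n|>D$, sum over $n$ first, noting that $|n|\ge N^{0.512}k^{0.54}$. Each $k$ contributes $O(k^{-3/2+\eps}+k^{-1.03})$. Both ranges therefore give $O(1)$.
\end{proof}

Write $n=hd$ with $h>0$, $h\mid q^\infty$ and $(d,q)=1$. Then $K(c,hd)=0$ unless $(c,d)=1$, in which case
\begin{equation}\label{Kfac}
K(c,hd)=H_h(c,d)\,e(-mq\,\overline{ch}/d),\qquad H_h(c,d)=\sum_{s\bmod q}\chi(s)e(m\,\overline{wd}/h).
\end{equation}
In $H_h$ we require $w=(hds-c)/q$ to be an integer prime to $h$. This function is bounded by $q$ and has period $qh$ in each variable. It vanishes unless every prime factor of $h$ divides $c$. Also $H_1(c,d)=\chi(c)\bar\chi(d)$, and a change of the variable $s$ gives
\begin{equation}\label{Hmult}
H_h(cj,d)=\chi(j)^2H_h(c,dj)\qquad\text{for }(j,q)=1 .
\end{equation}

Fix $h$, and choose an integer $a$ with $Nha\equiv-mq$ modulo every $d$ that occurs. With $H(k,d)=H_h(Nk,d)/q$, the terms of $F$ belonging to $h$ are $q/h$ times
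\begin{equation}\label{hsum}
\sum_{(d,Nqk)=1,\ k\le(hd)^{2/3}}\frac{H(k,d)e(a\bar k/d)-H(k,-d)e(-a\bar k/d)}{kd}.
\end{equation}

\step{A multilinear estimate.}
We work in a more general setting. We are given integers $t^\pm$, sets of primes $\SSS^\pm$, and a function $H$ with $|H|\le1$ and period $M$ in each variable. Let $\Omega$ be a finite set consisting of all coprime pairs $(k,d)$, with $k$ composed of primes from $\SSS^-$ and $d$ of primes from $\SSS^+$, that satisfy some given inequalities $k^\alpha d^\beta\le x$.

Primes dividing $d$ have \emph{sign} $+$ and those dividing $k$ have sign $-$. For a signed prime $\ell$, write $t_\ell$ for the corresponding $t^\pm$. Define $T(k,d)$ modulo $kd$ by $T\equiv t^+\pmod d$ and $T\equiv t^-\pmod k$, and put
\[
E(k,d)=e\Big(\frac{T(k,d)}{kd}\Big),\qquad \Sigma(\mathcal A)=\sum_{(k,d)\in\mathcal A}\frac{H(k,d)E(k,d)}{kd}.
\]
The two halves of \eqref{hsum} have this form, with $t^+=\pm a$ and $t^-=0$.

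A \emph{box} consists of a \emph{cofactor} $(k_1,d_1)$, with $n_1=k_1d_1$, and of prime variables
\[
y\in(Y,2Y],\qquad p\in(P,2P],\qquad z_i\in(Z_i,2Z_i]\quad(1\le i\le j),
\]
each with a prescribed sign. The endpoints are powers of $2$, and $P\le Z_i\le Z\le Y/2$. Multiplying $k_1$ or $d_1$ by each variable, according to its sign, gives a pair $(k,d)$. The mass of the box is of order $\mathfrak m=(n_1\log Y\log P\prod\log Z_i)^{-1}$.

Consider the points of the box that lie in $\Omega$ and whose variables are distinct and prime to $n_1$. A set $\mathcal A$ of such points is \emph{split} if it is defined by one condition on $(y,p)$ and one on $(p,z_1,\dots,z_j)$. We call $(y,p)$ \emph{allowed} if it satisfies the first condition, in which we include $y\in\SSS^\pm$, $p\in\SSS^\pm$ and $(yp,n_1)=1$.

Let $r_y\in[0,n_1y)$ represent $T$ for the cofactor with $y$ adjoined. We say that $y$ and $y'$ \emph{collide at $p$} if $(y,p)$ and $(y',p)$ are allowed and
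\begin{equation}\label{coll}
t_p(y'-y)\equiv r_yy'-r_{y'}y\pmod p .
\end{equation}

\begin{lem}\label{box}
Let $0<\delta\le1/2$, $U\ge\delta^{-4}$ and $P\ge U^5\log Z$. Let $s_i$ be positive integers with $s=s_1\cdots s_j\ge\delta^{-20}\log U$, and put $R=M\lceil\delta^{-1}\log Y\rceil\prod(2Z_i)^{s_i}$. Suppose that, for each $y$, the $y'$ which collide with $y$ at more than $U^4/\log P$ primes form a proportion at most $1/(PR)$ of the primes in $(Y,2Y]$. Then $\Sigma(\mathcal A)\ll_j\delta\mathfrak m$ for the split set $\mathcal A$.
\end{lem}

\begin{proof}
Put $z=z_1\cdots z_j$ and $A(y,\ell)=(t_\ell-r_y)\overline{n_1y}\bmod\ell$. Write $T=(T-r_y)+r_y$ and use the Chinese remainder theorem:
\[
E(k,d)=e\Big(\frac{A(y,p)\bar z}p\Big)\prod_ie\Big(\frac{A(y,z_i)\overline{pz/z_i}}{z_i}\Big)+O(1/P).
\]
Condition \eqref{coll} says that $A(y,p)=A(y',p)$.

Cut $(Y,2Y]$ into $\lceil\delta^{-1}\log Y\rceil$ equal pieces. For fixed $p,z_1,\dots,z_j$, the inequalities defining $\Omega$ restrict $y$ to an interval. Replacing this interval by a union of pieces costs $O(\delta\mathfrak m)$.

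Now draw $s_i$ independent uniform primes from each $(Z_i,2Z_i]$. They form a grid of $s$ tuples, and the average over $(z_1,\dots,z_j)$ is the expected value of the average over the grid. Given the grid, let the \emph{label} $b(y)$ record the piece containing $y$, the class of $y$ modulo $M$, and $A(y,z_i)$ for every prime drawn. There are at most $R$ labels. Apart from the errors already noted, $|\Sigma(\mathcal A)|/\mathfrak m$ is bounded by a constant times the expected value of
\[
I=\mathbb E_{p}\sum_{b}\sum_{x\bmod p}\nu_p(b,x)|G_{p,b}(x)|,\qquad G_{p,b}(x)=\frac1s\sum_{\text{grid}}c_{p,b}(z_1,\dots,z_j)\,e(x\bar z/p).
\]
Here $|c_{p,b}|\le1$, and $\nu_p(b,x)$ is the proportion of $y$ with $(y,p)$ allowed, $b(y)=b$ and $A(y,p)=x$. We set $\bar0=0$.

Let $\nu(b)$ be the proportion of $y$ with label $b$. Take $l=\lfloor\log U/(2\log\delta^{-1})\rfloor$, so that $\delta^{4l}\le U^{-1}\le\delta^{2l}$ and $l\le\log U$. By H\"older and Cauchy--Schwarz,
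\[
I^{2l}\le\Big(\mathbb E_p\sum_{b,x}\frac{\nu_p(b,x)^2}{\nu(b)}\Big)\Big(\mathbb E_p\sum_b\nu(b)\sum_x|G_{p,b}(x)|^{2l}\Big).
\]
The first factor counts collisions between primes with the same label. By hypothesis it is $\ll U^4/P+R/(PR)\ll U^4/P$, whatever the grid.

By orthogonality, the second factor is at most $2P$ times the proportion of $p$ and of $2l$-tuples of grid points for which
\[
\overline{z^{(1)}}+\dots+\overline{z^{(l)}}\equiv\overline{z^{(l+1)}}+\dots+\overline{z^{(2l)}}\pmod p .
\]
At most $l!\,s^l$ index tuples give the same multiset on both sides. For any other, the difference is a nonzero polynomial modulo $p$, of degree $j$, in the inverses of the primes drawn. These inverses are independent and take any one value with probability $\ll\log Z/P$. By the Schwartz--Zippel argument (induction on the number of variables), the polynomial vanishes with probability $\ll_j\log Z/P$. Thus the expected value of $I^{2l}$ is
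\[
\ll_jU^4\big((l/s)^l+\log Z/P\big)\ll U^{-1}\le\delta^{2l}.\qedhere
\]
\end{proof}

\step{An inverse theorem.}
Suppose now that $M\le L^{11}$ and that $kd\le e^L$ on $\Omega$. Signed primes are understood to lie in the appropriate $\SSS^\pm$ and to be at most $e^L$. A prime is \emph{rough} if it exceeds $\exp(L^\eps)$.

A \emph{color} is a reduced fraction $\rho=u/v$ with $|u|\le e^{3L}$ and $1\le v\le e^{3L}$. A signed prime $\ell$ has color $\rho$ if $vt_\ell\equiv u\pmod\ell$. Two colors share at most $7L$ primes. The \emph{weight} $\lambda(\rho)$ is $\sum1/\ell$ over rough signed primes of color $\rho$, and $\rho$ is \emph{major} if $\lambda(\rho)\ge L^{-10}$. Let $B_\rho(k,d)$ be the denominator of $(T(k,d)-\rho)/(kd)$. It is divisible by every prime factor of $kd$ that does not have color $\rho$.

If $kd$ has at least $J+1$ distinct rough prime factors, call the smallest of them $p<z_1<\dots<z_J$. Let $z_J\in(Z,2Z]$ with $Z$ a power of $2$, and put $Q=Z^{L^{2\eps}}$. The pair is \emph{regular} if, in addition, no rough prime is repeated and the largest prime factor $y$ of $kd$ exceeds $Q^6$. Its \emph{bottom} is obtained by deleting the primes above $Q^6$. The possible bottoms have mass
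\[
\ll L^{2\eps}(\log L)^{J+1}L^{4\eps}\ll L^{7\eps},
\]
and so do the irregular pairs. Each regular pair lies in one box with variables $y,p,z_1,\dots,z_J$. Let $\EE_\rho$ be the set of regular pairs for which
\begin{equation}\label{low}
y\text{ has color }\rho,\qquad B_\rho(k_1,d_1)\le Q,\qquad|\rho|\le n_1yQ .
\end{equation}

\begin{prop}\label{inv}
We have $\Sigma(\Omega)=\Sigma\big(\bigcup_{\rho\text{ major}}\EE_\rho\big)+O(L^{7\eps})$.
\end{prop}

\begin{proof}
The boxes have total mass $\ll L^2(\log L)^{J+2}$. It is therefore enough to show that, in each box, the regular pairs outside the union contribute $O(L^{-9}\mathfrak m)$.

Call a color \emph{popular} if at least $P^{3/4}$ values of the variable $p$ have it. Since two colors share at most $7L$ primes, inclusion--exclusion shows that at most $3P^{1/4}$ colors are popular. Hence $O(LP^{1/2})$ primes $p$ have two popular colors. It follows that the points at which $y$ and $p$ share a popular color that is not major have mass $O(L^{-9}\mathfrak m)$. Remove them. What remains is a split set.

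We apply Lemma \ref{box} with $\delta=L^{-10}$, $U=(P/L)^{1/5}$ and $s_i=\lceil L^\eps\rceil$, so that $PRL=Q^{o(1)}$. For $y\ne y'$, the fraction
\[
\rho=\frac uv=\frac{r_yy'-r_{y'}y}{y'-y}
\]
is a color. A collision at $p$ means that $p\mid y-y'$ or that $p$ has color $\rho$. So if $\rho$ is not popular, there are at most $P^{3/4}+L\le U^4/\log P$ collisions.

Suppose $\rho$ is popular. Its definition gives $(vr_y-u)/y=(vr_{y'}-u)/y'$, and this number $\theta$ is an integer since $y$ and $y'$ are coprime. In particular $y$ has color $\rho$. If the two inequalities in \eqref{low} hold, then no allowed $(y,p)$ has $p$ of color $\rho$, and there are at most $L$ collisions. To treat the remaining case, note that
\[
y\theta\equiv y'\theta\equiv vT(k_1,d_1)-u\pmod{vn_1},\qquad|\rho|\,|1/y-1/y'|<n_1 .
\]
The congruence implies $B_\rho(k_1,d_1)\mid y-y'$. So if either inequality in \eqref{low} fails, there are $O(Y/Q)$ possible $y'$ for given $y$ and $\rho$. The exceptional $y'$, including $y$ itself, thus form a proportion $\ll LP^{1/4}/Q$. This is less than $1/(PR)$.
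\end{proof}

\step{The bound for every level.}

\begin{prop}\label{all}
We have $F(N;[1,N^{4/5}])\ll(\log\log N)^{2+O(\eps)}$.
\end{prop}

\begin{proof}
Put $\Lambda=\log\log N$, $W=\Lambda^\eps$, $L=\Lambda^{1+\eps}$ and $U=(\log N)^J$. Call a prime \emph{large} if it exceeds $U^6$, and \emph{small} otherwise. Terms with $h>\log^3N$ contribute $O(1)$. Fix a smaller $h$ and consider the first half of \eqref{hsum}; the second half differs only in the sign of $a$ and the choice of $H$.

Let $y\in(Y,2Y]$ be the largest prime factor of $d$. Discard the pairs with $d=1$ or $\log Y\le L^{1+\eps}$, which have mass $\ll L^{2+2\eps}$. Discard also those with a repeated large prime and those in which the small primes of $d$ have product above $Y$. These have mass $O(1)$; in the second case Rankin's trick gives $O(Y^{-1/\log U^6}\log^2Y)$ for each $Y$.

We shall use the following bound. Let $\mathcal Q$ be a set of primes up to $2Y$. Consider the pairs with $k\le dY^3$, where $d$ is composed of primes from $\mathcal Q$, and $k$ of primes from $\mathcal Q$ or above $2Y$. Inserting the factor $(dY^3/k)^{1/\log Y}$ shows that their mass is
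\begin{equation}\label{mass}
\ll\prod_{\ell\in\mathcal Q}(1+1/\ell)^2 .
\end{equation}

Call a large prime \emph{middle} if it is at most $Y^{1/W}$. Let $p<z_1<\dots<z_j$ be the $J+1$ smallest middle primes of $kd$, or all of them if there are fewer. With dyadic ranges as before, put $\Pi=\prod_{i\le j}\log Y/\log Z_i$. The pair is \emph{good} if $\Pi\ge\Lambda^{200}$. This always holds when $j=J$.

\emph{Good pairs.} In each box these form a split set. Apply Lemma \ref{box} with $s_i=\lfloor\log Y/(10J\log Z_i)\rfloor$ and $\delta$ a suitable constant multiple of $(\Lambda/\Pi)^{1/20}$. Then $PR\le Y^{1/2}$.

Let $y\ne y'$ collide at $p$. If $p$ has sign $-$, it divides $r_yy'-r_{y'}y$, which is nonzero because $y\nmid r_y$. If $p$ has sign $+$, it divides
\[
Nh(r_yy'-r_{y'}y)+mq(y'-y),
\]
which is nonzero because $0<mq|y-y'|<N$. Both integers are $N^{O(1)}$. So there are $O(\log N/\log P)$ collisions, and the lemma applies.

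A cofactor has no middle prime below $z_J$ if $j=J$, and none at all if $j<J$. By \eqref{mass}, the cofactors have mass $\ll\Lambda^2W^2\Pi^{2/J}$. Moreover $\delta\Pi^{2/J}\ll\Lambda^{-5}\Pi^{-1/100}$. The good pairs therefore contribute
\[
\ll\Lambda^{-3}W^2\sum_{Y,P}\frac1{\log Y\log P}\sum_{j\le J}\Big(\sum_{Z\le Y}\frac1{\log Z}\Big(\frac{\log Z}{\log Y}\Big)^{1/100}\Big)^j\ll\Lambda^{-1}W^2\ll1 ,
\]
where $Y,P,Z$ run over powers of $2$.

\emph{The other pairs.} Let $(k_2,yd_2)$ be the part of the pair made of large primes, and put $n_2=k_2d_2$. Apart from $p$, its middle primes are fewer than $J$ in number and satisfy $\log z_i\ge\Lambda^{-200}\log Y$. By \eqref{mass}, for given $Y$ the possible $(k_2,d_2)$ have mass $\ll\Lambda(\log\Lambda)^JW^2$. The large parts thus have mass $\ll\Lambda^{2+3\eps}$, and the small parts have mass $\ll\Lambda^2$. In particular, we may now assume that $h\le L^{10}$ and that the small part $(k,d)$ has $kd\le e^L$.

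Fix the large part, and form $r_y$ from the cofactor $(k_2,d_2)$. Up to $O(1/kd)$, the phase is the function $E(k,d)$ attached to the new data
\[
t'^{\pm}\equiv(t^\pm-r_y)\overline{n_2y},
\]
taken modulo a high power of each small prime. By Proposition \ref{inv}, the sum over small parts is $O(L^{7\eps})$ unless these data have a major color. It suffices to show, for fixed $(k_2,d_2)$, that a major color exists for only a proportion $O(e^{-L})$ of the primes $y\in(Y,2Y]$.

Let $u/v$ be a color and put $\xi=vr_y+un_2y$. Then $|\xi|\le4e^{3L}n_2Y$, and
\[
\xi\equiv vT(k_2,d_2)\pmod{n_2},\qquad\xi\equiv vt_\ell\pmod\ell
\]
for each small signed prime $\ell$ of that color. Also $y$ divides $Nh\xi+mqv$, which is nonzero since $mqv<N$.

Fix $s=\lceil12L^{1-\eps}\rceil$ distinct small rough primes, with signs. Their product is at least $e^{12L}$, and so is $Y$. If they all have the color $u/v$, there are $O(Ye^{-9L})$ choices of $\xi$ for each $v$, and $O(\log N)$ choices of $y$ for each $(v,\xi)$. Hence they have a common color for $O(Ye^{-5L})$ values of $y$.

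On the other hand, draw $s$ small rough signed primes independently, with probabilities proportional to $1/\ell$. If $y$ has a major color, they are distinct and of that color with probability at least $L^{-11s}\ge e^{-L}$. So $O(Ye^{-4L})$ primes $y$ have a major color. Since $\log Y\le e^L$, this is enough.
\end{proof}

\step{The contribution of smooth $n$.}
The square root in our theorems comes from the next lemma.

\begin{lem}\label{odd}
Let $g$ be an odd function on $(\mathbb Z/M\mathbb Z)^*$ with $|g|\le1$. Suppose that $g=\sum c_\psi\psi$ with $|c_\psi|\le\gamma$ for every Dirichlet character $\psi$. Let $\PP$ be a set of primes in $(M^2,e^L]$. Then, as $n$ runs over the squarefree products of primes from $\PP$ in any interval,
\[
\sum_n\frac{g(n)}n\ll\gamma L^{1/2}+L^{2/5}\log^2L .
\]
\end{lem}

\begin{proof}
We may take the interval to be $(x,\infty)$ with $x\ge1$. Let $\phi(u)$ be $e^{-u/L}$ for $u\ge0$, zero for $u\le-L^{-2}$, and linear in between. Replacing the cutoff by $(n/x)^{1/L}\phi(\log(n/x))$ costs $O(1)$, and $\hat\phi(t)\ll\min(L,|t|^{-1},L^2t^{-2})$. So the sum is
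\[
\ll1+\int|\hat\phi(t)|\sum_{\psi\text{ odd}}|c_\psi|\,|D_\psi-1|\,dt,\qquad D_\psi=\prod_{p\in\PP}(1+\psi(p)p^{-1+1/L-it}).
\]
We have $D_\psi=\exp(\lambda_\psi+O(1/M))$, where $\lambda_\psi=\sum_{p\in\PP}\psi(p)p^{-1+1/L-it}$. Orthogonality and Brun--Titchmarsh give $\sum_\psi|\lambda_\psi|^2\ll\log^2L$. Also $\sum|c_\psi|^2\le1$. By Cauchy--Schwarz, the characters with $|\lambda_\psi|\le\frac25\log L$ contribute $O(L^{2/5}\log L)$ to the inner sum. For each $t$ there are $O(1)$ others.

For these we use the classical inequality \cite[Ch.~14]{Da}
\[
\Rea\sum_p\frac{\psi(p)\log p}{p^{\sigma+it}}\le\delta_\psi\Rea\frac1{\sigma-1+it}+O\big(\log M(2+|t|)\big)\qquad(1<\sigma\le2),
\]
where $\delta_\psi$ is $1$ for the principal character and $0$ otherwise. Estimate the primes up to $y=M^2(2+|t|)$ trivially. If $y<e^L$, integrate the inequality from $1+1/L$ to $1+1/\log y$. This yields
\[
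\Rea\sum_{M^2<p\le e^L}\frac{\psi(p)}{p^{1+it}}\le\delta_\psi\log\min(L,1+|t|^{-1})+\log\log(3+|t|)+O(1).
\]
For $|w|=1$ we have
\[
\max(0,\Rea w)\le\tfrac14(1+\Rea w)^2=\tfrac38+\tfrac12\Rea w+\tfrac18\Rea w^2 .
\]
Take $w=\psi(p)p^{-it}$. An odd character is not principal, so
\[
|D_\psi|\ll L^{3/8}\min(L,1+|t|^{-1})^{1/8}\log(3+|t|).
\]
The integral of this against $|\hat\phi|$ is $O(L^{1/2})$, and $\int|\hat\phi|\ll\log L$.
\end{proof}

\begin{prop}\label{head}
Let $\NN$ be the set of $e^{L_0}$-smooth integers up to $D$, where $D\ge\exp(L_0^2)$. Uniformly in $N$, we have $F(N;\NN)\ll L_0^{1/2}$ if $\chi$ is real, and $F(N;\NN)\ll L_0^{1/2}\log L_0$ in general.
\end{prop}

\begin{proof}
Take $\eps=1/200$ and $L=L_0^{1+\eps}$. By \eqref{rankin} we may assume that $h\le L^3$ and $kd\le e^L$. Since $\sum_{h\mid q^\infty}h^{-1/3}$ converges, we may lose a factor $h^{2/3}$ in estimating \eqref{hsum}. Apply Proposition \ref{inv}, with $t^+=a$ and $t^-=0$, to the first half of \eqref{hsum} and to the conjugate of the second. This restricts both halves to the same sets $\EE_\rho$.

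Distinct colors share few primes, and all signed primes together have weight at most $3\log L$. Hence there are at most $L^{11}$ major colors, their weights sum to $O(\log L)$, and the overlaps of the $\EE_\rho$ have mass $O(1)$. In $\EE_\rho$, every prime above $Q$ has color $\rho$. So $\EE_\rho$ has mass $\ll L^{7\eps}(e^{\lambda(\rho)}-1)$, and the colors with $\lambda(\rho)\le\frac25\log L$ contribute $O(L^{2/5+7\eps}\log L)$ in all. There remain $O(1)$ colors. Fix one of them, $\rho=u/v$.

If $\rho=0$, then $y$ has sign $-$ and $B_0(k_1,d_1)\ge d_1/m$. Thus $y\le k\le(hd)^{2/3}\le Q^2$, which is impossible. So $u\ne0$. Primes of sign $-$ and color $\rho$ divide $u$. We remove the rough ones from $\SSS^-$, at a cost of $O(1)$.

Suppose $(k,d)=(k_0k',d_0d')$, where $n'=k'd'$ is squarefree, prime to $mqk_0d_0$, and composed of primes of color $\rho$. Write $(T(k_0,d_0)-\rho)/(k_0d_0)=\omega/B$ in lowest terms. Then $B_\rho(k,d)=B$ and
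\[
E(k,d)=e(\omega\overline{n'}/B)\,e(\rho/kd).
\]
Where $kd\ge L^2|\rho|$, the last factor can be dropped at a total cost of $O(1)$. If $k'=1$, or if $\chi$ is real so that \eqref{Hmult} applies, the numerator in \eqref{hsum} then becomes
\[
g(n')=H(k_0,d_0n')e(\omega\overline{n'}/B)-H(k_0,-d_0n')e(-\omega\overline{n'}/B).
\]
This is an odd function modulo $Bqh$. Expand $H$ in characters modulo $qh$, and use the bound $\sqrt B$ for Gauss sums. We find that $g$ has coefficients of size $\gamma\ll h^{1/2}B^{-1/3}$. We use this twice.

First let $(k_0,d_0)$ be the bottom of a pair in $\EE_\rho$. Then $k'=1$ and $B\le Q^2$. For a fixed bottom, $n'$ runs over the squarefree products, lying in an interval, of a set of primes in $(Q^6,e^{L_0}]$. The condition $kd<L^2|\rho|$ confines $n'$ to an interval $[x,xQ^2]$, where the upper bound sieve gives $\sum1/n'\ll1$. If $B>L$, Lemma \ref{odd} bounds the remaining sum by $O(h^{1/2}L^{2/5}\log^2L)$. Both bounds are acceptable after summing over bottoms.

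We are left with exactly the regular pairs satisfying
\begin{equation}\label{left}
B_\rho(k,d)\le L,\qquad kd\ge L^2|\rho| .
\end{equation}
Restore the irregular pairs satisfying \eqref{left}, at a cost of $O(L^{7\eps})$. Under \eqref{left}, $k$ has no rough prime factor. So dropping the condition $k\le(hd)^{2/3}$ adds mass $O(L^{2\eps})$.

Now suppose $\chi$ is real. Let $n'$ be the product of the primes of color $\rho$ that divide $kd$ exactly once and do not divide $mq$. Such a prime has color $\rho$ for only one sign, so $n'$ determines $k'$ and $d'$. Fix $(k_0,d_0)$ and the part of $n'$ made of primes up to $(Bqh)^2$, and apply Lemma \ref{odd} to the rest. As $B\le L$, the sum of $g(n')/n'$ is
\[
\ll\log(2Bqh)\big(h^{1/2}B^{-1/3}L_0^{1/2}+L_0^{2/5}\log^2L_0\big)\ll h^{2/3}B^{-1/100}L_0^{1/2}.
\]
Every prime that divides $k_0d_0$ exactly once divides $mqB$. Therefore
\[
\sum_{k_0,d_0}\frac{B^{-1/100}}{k_0d_0}\ll\prod_\ell\big(1+O(\ell^{-1.01})\big)\ll1,
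\]
as required. If $\chi$ is not real, put only primes of sign $+$ into $n'$. The last product then acquires a factor $\prod_{\ell\mid u}(1+1/\ell)\ll\log L$.
\end{proof}

\step{The remaining $n$, on average over the level.}

\begin{lem}\label{mom}
Let $P\le D$ and $1\le l\le P^{1/20}$. Let $\NN\subset[1,D]$, and suppose that in each $n\in\NN$ the prime factors above $P$ have product at least $Z$. Then, for some constant $C$,
\[
\frac1X\sum_{N\le X}|F(N;\NN)|^{2l}\le(1+D^{2l}/X)(C\log^2D)^{2l}Z^{-0.9l}.
\]
\end{lem}

\begin{proof}
The function $K(Nk,\pm n)$ has period $qn$ in $N$. So the frequencies of $F^l$ have denominators at most $qD^l$. By the large sieve, the left side is at most $1+q^2D^{2l}/X$ times the mean of $|F|^{2l}$ over a full period.

Expand this mean as a sum over $n^{(1)},\dots,n^{(2l)}$. Suppose a prime $\ell>P$ divides $\prod n^{(i)}$ exactly once. By \eqref{Kfac}, a nonzero term depends on $N\bmod\ell$ only through a factor $1_{\ell\nmid N}e(b\overline N/\ell)$ with $\ell\nmid b$, whose mean is $-1/\ell$. For each $i$, the sums over $k$ and over the $P$-smooth part of $n^{(i)}$ give $O(\log^2D)$. To the other part apply Rankin's trick with exponent $0.45$. This gives $Z^{-0.9l}\prod_{\ell>P}(1+O(l^2\ell^{-1.1}))\ll Z^{-0.9l}$.
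\end{proof}

\begin{prop}\label{upper}
The second assertion of Theorem \ref{A} and the upper bounds of Theorem \ref{B} hold.
\end{prop}

\begin{proof}
Put $D_0=\exp((\log P)^{1+\eps})$. We claim that for any $\NN\subset(D_0,X^{4/5}]$,
\begin{equation}\label{tail}
F(N;\NN)\ll1\quad\text{for all but }O\big(X\exp(-P^{1/20})+X^{99/100}\big)\text{ levels }N\le X .
\end{equation}
The $n$ whose $P$-smooth part $n_0$ exceeds $n^{1/20}$ contribute $O(1)$, as one sees by inserting $(n_0^{20}/n)^{1/\log P}$. Divide the others into blocks $(D/2,D]$ with $D\le X^{4/5}$. To each block apply Lemma \ref{mom} with
\[
Z=(D/2)^{0.95},\qquad l=\big\lfloor\min\big(P^{1/20},\tfrac45\log X/\log D\big)\big\rfloor .
\]
The moment is at most $2D^{-l/10}$. So the block exceeds $D^{-1/40}$ in modulus for at most $2XD^{-l/20}$ levels. Either $l=\lfloor P^{1/20}\rfloor$ or $D^l\ge X^{2/5}$, and summing over blocks proves \eqref{tail}.

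We use Proposition \ref{red} with $D=X^{4/5}$. For Theorem \ref{A}, take $P=(\log X)^{20}$. Apply Proposition \ref{head} to the $D_0$-smooth $n$, and \eqref{tail} to the others.

For Theorem \ref{B}, take $P=e^{L_0}$, where $L_0$ is a small constant multiple of $V^2$, or of $(V/\log V)^2$ if $\chi$ is not real. Then $P\le\log X$. By Proposition \ref{head}, the $P$-smooth $n$ contribute at most $V/2$ to $|\Delta(N)|$. The other $n>D_0$ are covered by \eqref{tail}. For the other $n\le D_0$, apply Lemma \ref{mom} with $Z=P$ and $l=\lfloor P^{1/20}\rfloor$. The moment is at most $P^{-l/2}$, so these terms give $O(1)$ outside a set of $X\exp(-P^{1/20})$ levels.
\end{proof}

\step{Large values.}

\begin{prop}\label{lower}
The lower bounds of Theorem \ref{B} hold.
\end{prop}

\begin{proof}
Let $\eta$ be the Legendre symbol modulo a fixed prime $\ell_0\equiv3\pmod4$ not dividing $q$. Put $q_1=\ell_0q$ and $v=mqq_1$. Let $\PP$ be the set of primes $p\le e^L$ with $\eta(p)=1$ and $p\nmid v$. Put $M=\prod_{p\le e^L}p^{\lceil2L^2\rceil}$, and assume $M\le X^{1/10}$. Define $N_0\bmod M$ to be $v$ at the primes of $\PP$, to be $1$ at the primes dividing $q$, and to be $0$ at all other primes.

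We average $F(N;[1,X^{4/5}])$ over $N\le X$ with $N\equiv N_0\pmod M$. Replacing the average of each term by its complete average costs $O(MX^{-1/5}\log X)$. If the prime factors of $n$ above $e^L$ have product $n_1>1$, then \eqref{Kfac} shows that the complete average of $K(Nk,\pm n)$ is $O(1/n_1)$. These $n$ therefore contribute $O(1)$. By \eqref{rankin}, so do the $e^L$-smooth $n>\exp(L^2)$.

The other terms are constant on the progression, and in them $d$ is composed of primes from $\PP$. With $c=q_1hk$, reciprocity gives
\[
e(-mq\,\overline{Nkh}/d)=e(-\bar c/d)=e(\bar d/c)+O(1/cd).
\]
Up to $O(1)$, the average is thus
\begin{equation}\label{avg}
\sum_{h,k,d}\frac{G(d)-G(-d)}{hkd},\qquad G(d)=H_h(k,d)e(\bar d/c)1_{(c,d)=1},
\end{equation}
with $k\le(hd)^{2/3}$. We may assume $h\le L^3$.

Consider first a block $k\in(\kappa,2\kappa]$, $d\in(D,2D]$ with $\kappa\ge L^{100}$. Here $D\gg\kappa^{3/2}/h$. Fix $d$ modulo $qh$, apply Cauchy--Schwarz, and extend $d$ to all integers in its range. For $k\ne k'$ we meet the sum of $e((k'-k)\bar d/(q_1hkk'))$ over an interval. By completion and the Weil bound this is $O(D/\kappa+h\kappa^{1.1})$. The block therefore contributes $O(h\kappa^{-1/5})$ to \eqref{avg}, and all such blocks together give $O(1)$.

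For $k\le L^{100}$, remove the size conditions on $d$ at a cost of $O(\log^2L)$. Fix the part of $d$ made of primes up to $\exp(L^{1/10})$, and expand $G(d)-G(-d)$ in odd characters $\psi$ modulo $c$. Unless $\psi$ is induced by $\eta$, both $\psi$ and $\psi\eta$ are nonprincipal. By Siegel--Walfisz, the Euler product of $\psi$ at $1$ over the remaining primes of $\PP$ is then $1+O(L^{-200})$. Hence
\[
\sum_d\frac{G(d)-G(-d)}d=2\hat G\prod_{p\in\PP,\ p\nmid k}(1-1/p)^{-1}+O(L^{1/10}),\qquad\hat G=\frac1{\varphi(c)}\sum_{d\bmod c}G(d)\eta(d).
\]

Suppose $h$ has a prime factor $p$. Then $G=0$ unless $p\mid k$. In that case, shifting $\bar d$ by $c/p$ preserves $H_h$, $\eta$ and coprimality to $c$, and multiplies $e(\bar d/c)$ by $e(1/p)$. So $\hat G=0$ for $h>1$. For $h=1$, the formula for an imprimitive Gauss sum gives
\[
\hat G=\mu(k)\chi^2(k)\eta(k)\tau(\chi\eta)/\varphi(q_1k).
\]
Summing over $k$, we find that \eqref{avg} equals
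\[
\frac{2\tau(\chi\eta)}{\varphi(q_1)}\prod_{p\in\PP}\Big(1-\frac1p\Big)^{-1}\prod_p\Big(1-\frac{\theta_p\chi^2(p)\eta(p)}{p(p-1)}\Big)+O(L^{1/5}),
\]
where $\theta_p=1-1/p$ for $p\in\PP$ and $\theta_p=1$ otherwise. The first product has order $L^{1/2}$. The second has modulus at least $\prod_p(1-1/(p(p-1)))>0$.

Take $L$ to be a large constant multiple of $V^2$. Then $M\le\exp(e^{2L})$, which is at most $X^{1/10}$ in the stated range of $V$. By Proposition \ref{red}, the average of $\Delta(N)$ over the progression has modulus at least $2V$. If $\chi$ is real then $\Delta$ is real, and replacing $N_0$ by $-N_0$ changes the sign of the main term. Finally, Propositions \ref{all} and \ref{upper} give $\sum_{N\le X}|\Delta(N)|^2\ll X$. By Cauchy--Schwarz, $\gg X/M^2$ levels in the progression have $|\Delta(N)|>V$, with the prescribed sign when $\chi$ is real.
\end{proof}

This finishes the proof of Theorems \ref{A} and \ref{B}.

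\end{document}
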